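\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[qKZ sum rules in types C and D]{Sum rules for the qKZ equations of square-zero orbital varieties in types C and D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco and Zinn-Justin attached a polynomial solution of the level one quantum Knizhnik--Zamolodchikov equation to the square-zero triangular matrices in each classical Lie algebra. We prove their conjectures on the sum of its components at a cube root of unity. In type $C_r$ the sum is a product of two alternating sign matrix numbers, and in type $D_r$ it counts half-turn symmetric alternating sign matrices. Both statements follow from a determinant formula valid for general loop weight. We also prove a quadratic sum rule in odd rank.
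\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak g$ be a classical complex Lie algebra, and let $\mathfrak n\subset\mathfrak g$ consist of its strictly upper triangular matrices. The irreducible components of $\{M\in\mathfrak n: M^2=0\}$ are orbital varieties, indexed by link patterns $\pi$. In 2005, Di Francesco and Zinn-Justin \cite{DZ06} deformed the vector of their equivariant classes to a polynomial solution $\Psi=(\Psi_\pi)$ of the level one quantum Knizhnik--Zamolodchikov (qKZ) equation. It depends on a parameter $q$, or equivalently on the loop weight $\tau=-q-q^{-1}$. Let $\psi=(\psi_\pi)$ be its homogeneous specialization, normalized so that the base component is $1$; see \S\ref{sec:prelim}.

At $\tau=1$ these vectors are related to alternating sign matrices. The number $A(n)$ of such matrices of size $n$, and the number $A_{HT}(n)$ of those invariant under a half turn, are given by \cite{Ze,Ku02,RS}:
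\begin{equation}\label{E:asm}
\begin{gathered}
A(n)=\prod_{i=0}^{n-1}\frac{i!\,(3i+1)!}{(2i)!\,(2i+1)!},\qquad
A_{HT}(2n)=A(n)^2\prod_{i=0}^{n-1}\frac{3i+2}{3i+1},\\
A_{HT}(2n+1)=\frac{n!\,(3n)!}{(2n)!^2}\,A_{HT}(2n).
\end{gathered}
\end{equation}
We are concerned with the following predictions, for $\mathfrak g=\mathfrak{sp}_{2r}$ and $\mathfrak g=\mathfrak{so}_{2r}$.

\begin{conjecture}[{\cite[\S\S5--6]{DZ06}}]\label{conj}
Let $\tau=1$. Then $\sum_\pi\psi_\pi$ equals $A(\lfloor r/2\rfloor)A(\lceil r/2\rceil)$ in type $C_r$, and $A_{HT}(r)$ in type $D_r$.
\end{conjecture}

The value $A(n)^2$ in type $C_{2n}$ also counts cyclically symmetric self-complementary plane partitions in a cube of side $2n$ \cite{Ku94}.

Our formula for general $\tau$ requires some notation. In ranks $2n$ and $2n+1$ we draw a pattern with $n$ arcs, some of them marked. Let $m(\pi)$ be the number of marked arcs, and $\ev(\pi)$ the number of arcs whose left endpoint is even. Put $\lambda=\tau$ in type C and $\lambda=1$ in type D. Write $\CT$ for the constant term. For a power series $g(u)$ define
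\begin{equation}\label{E:det}
\cD_n[g]=\det\Bigl(\CT\bigl(u^{-1}g\,p^i\,\bar p^{\,j}\bigr)\Bigr)_{0\le i,j<n},
\qquad p=u(\tau+u),\quad \bar p=\frac{1+\tau u}{u^2}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $0<\tau<2$, and let $t$ be an indeterminate.
\begin{enumerate}
\item[(a)] We have
\[
\sum_\pi t^{\ev(\pi)}\lambda^{m(\pi)}\psi_\pi=\cD_n[(t+u)f(u)],
\]
where $f$ depends on the type as follows:
\[
\begin{array}{c|c|c|c}
C_{2n+1}&D_{2n+1}&C_{2n}&D_{2n}\\ \hline
(\tau+u)^2-1&\tau+2u&(\tau-1+u)/(1-u)&4u/(2+\tau u).
\end{array}
\]
\item[(b)] Conjecture~\ref{conj} holds in both types and in every rank.
\item[(c)] Let $r=2n+1$ and $\tau=1$, and let $\langle\ ,\ \rangle$ be the bilinear form given by gluing patterns. Then $\langle\psi,\psi\rangle=A(r)$ in both types.
\end{enumerate}
\end{theorem}

Small cases are worked out in \S\ref{ss:examples} and \S\ref{sec:table}.

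To prove part (a), we first show that the components of $\Psi$ span an irreducible module over a Hecke algebra, and that the component of the fully nested pattern factors completely. From this one component, the equations of type A alone produce contour integrals for certain linear combinations of components. A sum of $2^n$ such integrals counts every pattern with the weight in (a), and it reduces to a determinant. Part (b) then follows from a determinant evaluation of Krattenthaler \cite{Kr}. Part (c) is proved by interpolation.

The sum rules at $\tau=1$ in types A and B were proved in \cite{DZ05} and \cite{DF}. They were refined to general $\tau$ through contour integrals in \cite{ZD,DZ07}. The shape of our integrals, and the set over which we sum them, come from these last two papers. For related equations with other boundary conditions, see Zinn-Justin \cite{ZJ}, de Gier and Pyatov \cite{dGP}, and Hagendorf and Li\'enardy \cite{HL}. The last of these obtains determinants similar to \eqref{E:det} for a spin chain with diagonal boundary fields. To our knowledge Conjecture~\ref{conj} has remained open. One difference from types A and B is that some loops have weight $2$ or $0$ at $\tau=1$, so the sum of the components need not be symmetric in the spectral parameters.

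The paper \cite{DZ06} makes two further predictions in each type, which we do not settle. One concerns the largest component of $\psi$. The other gives the value $A(r)$ for the pairing of $\psi$ with a left ground state, scaled to have coprime integer entries. Part (c) obtains this value for the covector $\langle\ ,\psi\rangle$, but we do not prove that the two covectors agree.

Throughout we write
\[
v=-q=e^{\sqrt{-1}\gamma},\quad 0<\gamma<\pi/2,\qquad [x]=\frac{\sin\gamma x}{\sin\gamma},\qquad \tau=[2]=v+v^{-1}.
\]
Thus $\tau=1$ means $\gamma=\pi/3$. The spectral parameters of \cite{DZ06} are $w_i=v^{2z_i}$.

\section{Preliminaries on link patterns and the qKZ equations}\label{sec:prelim}

From now on $r=2n+1$. Even ranks are obtained by specialization in \S\ref{ss:points}.

\subsection{Patterns}
A \emph{pattern} on the points $1,\dots,r$ consists of $n$ arcs and one vertical ray in the upper half plane, pairwise disjoint, together with marks on some of the outermost arcs to the right of the ray. Cutting each marked arc into two half lines gives the open link patterns of \cite{DZ06}. Accordingly, we call a point \emph{open} if it lies on the ray or on a marked arc.

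Let $\pi_0$ be the pattern in which every point is open. Let $\nu$ be the pattern with arcs $(i,r-i)$ for $1\le i\le n$ and the ray at $r$. Denote by $W_r$ the complex vector space with basis the patterns, and by $\pi^*\in W_r^*$ the coordinate functions.

The map $\cup_i:W_{r-2}\to W_r$ inserts an unmarked arc $(i,i+1)$. The map $\cap_i:W_r\to W_{r-2}$ joins the strands ending at $i$ and $i+1$. Put $e_i=\cup_i\cap_i$, and let $b$ add a mark to the strand ending at $r$. An unmarked loop is erased with a factor $\tau$. Marks are simplified as follows.
\[
\begin{array}{c|c|c|c}
&\text{two marks on a strand}&\text{loop with one mark}&\text{mark on the ray}\\ \hline
\text{C}&\text{one mark, factor }\tau&\text{factor }2&\text{erased, factor }\tau\\
\text{D}&\text{no mark}&\text{factor }0&\text{erased, factor }1
\end{array}
\]
The factor in the last column is $\lambda$. With these rules $W_r$ is a standard module of a blob algebra \cite{MS,Gr}. The other eigenvalue of $b$ is $\lambda'=0$ in type C and $\lambda'=-1$ in type D.

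The \emph{word} of a pattern has the letter $-$ at each right endpoint of an unmarked arc, and $+$ elsewhere. It determines the pattern. Write $\sigma\ge\pi$ if each partial sum of the word of $\sigma$ is at least the corresponding partial sum for $\pi$. We say that $e_i$ \emph{raises} $\pi$ if the letters at $i,i+1$ are $-+$, and that $b$ raises $\pi$ if the last letter is $-$. In these cases $\pi^+$ denotes the pattern in which those letters are replaced by $+-$, respectively by $+$. Every $\pi\ne\pi_0$ is raised by some generator.

\begin{lemma}\label{lem:tri}
A generator which raises $\pi$ sends it to $\pi^+$. Any other generator sends $\pi$ to a multiple of a pattern $\sigma\le\pi$.
\end{lemma}

\begin{proof}
When a generator raises $\pi$, no simplification rule is used, and the first claim follows by drawing the result. On the letters $+-$ the generator $e_i$ acts by $\tau$. On $--$ it moves one minus sign to the left. On $++$ it gives zero or creates a minus sign at $i+1$; it removes at most one minus sign, which lies further to the right. Finally, if the last letter is $+$, then $b$ either keeps the word or changes that letter to $-$.
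\end{proof}

\subsection{The equations}
For a root $\alpha$ with reflection $s_\alpha$, define an operator on functions of $z_1,\dots,z_r$ by
\[
E_\alpha F=\frac{[1+\alpha]\,s_\alpha F-[1-\alpha]\,F}{[\alpha]}.
\]
Its image consists of $s_\alpha$-invariant functions. Moreover, $E_\alpha F=0$ exactly when $F/[1+\alpha]$ is $s_\alpha$-invariant. Put $E_i=E_{z_i-z_{i+1}}$, let $s_r$ change the sign of $z_r$, and set
\[
B=E_{2z_r},\quad k(x)=[1+2x]\ \text{ in type C};\qquad
B=s_r,\quad k(x)=[2x]\ \text{ in type D}.
\]
For $J\subset\{1,\dots,r\}$ let $\Delta_J=\prod_{i<j\in J}[1+z_i-z_j]$, and write $\Delta$ when $J$ is the whole set. The vector $\Psi=\sum_\pi\Psi_\pi\,\pi$ is required to satisfy
\begin{equation}\label{E:qkz}
E_i\Psi=e_i\Psi\quad(1\le i<r),\qquad B\Psi=b\Psi,
\end{equation}
and $\Psi_{\pi_0}=\Delta$. Up to an overall monomial factor, these are the exchange relations, the boundary relation and the base component of \cite{DZ06}. The qKZ system has one further equation, attached to the affine root. We will not need it, because the conditions above already determine $\Psi$.

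Indeed, suppose that a generator raises $\pi$, and let $G$ be the corresponding operator $E_i$ or $B$. By Lemma~\ref{lem:tri},
\begin{equation}\label{E:tri}
\Psi_\pi=G\Psi_{\pi^+}-\sum_{\sigma\ge\pi^+}c_\sigma\Psi_\sigma,\qquad c_\sigma\in\mathbb Z[\tau].
\end{equation}
The same argument shows that $\pi_0^*$ generates $W_r^*$ under the transposes of the generators.

\subsection{The homogeneous vectors}\label{ss:points}
We put $\psi=\Psi(z)/\Delta(z)$, where
\begin{equation}\label{E:points}
z=\begin{cases}
(0,\dots,0)&\text{in types }C_{2n+1}\text{ and }D_{2n+1},\\
(0,\dots,0,-\tfrac12)&\text{in type }C_{2n},\\
(\tfrac{\pi}{2\gamma}-1,0,\dots,0)&\text{in type }D_{2n}.
\end{cases}
\end{equation}
The last two lines are the specializations $w_r=-q^{-1}$ and $w_1=-q^{-2}$ by which \cite{DZ06} passes to even rank. Only patterns whose last, respectively first, point is open survive them; see Corollary~\ref{cor:even}. Deleting that point gives the open link patterns on $2n$ points. We always compute $\ev(\pi)$ and $m(\pi)$ before the deletion.

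\section{The polynomial solution and its nested component}\label{sec:solution}

In this section we construct $\Psi$ and compute $\Psi_\nu$. The functions defined by \eqref{E:tri} depend continuously on $\gamma$. It is therefore enough to prove \eqref{E:qkz}, and all later identities for general $\tau$, when $v$ is transcendental. We assume this unless $\tau$ is explicitly specialized.

\subsection{Existence}
Let $\cP$ be the space of Laurent polynomials in $w_1,\dots,w_r$ with all exponents in $[-n,n]$. It contains $\Delta$ and is stable under the $E_i$ and $B$. The \emph{width} in $w_i$ is the largest exponent of $w_i$ minus the smallest. Thus $[1+z_i\pm z_j]$ has width $1$ in $w_i$, and $k(z_i)$ has width $2$.

Let $\cH$ be the Hecke algebra of the group of signed permutations, with parameters $(v,v)$ in type C and $(v,1)$ in type D. It acts on $W_r^*$ by the transposes of $T_i=v-e_i$ and of $T_r=v-b$, respectively $T_r=-b$. The same formulas with $E_i$ and $B$ give the Demazure--Lusztig action on $\cP$ \cite{Lu}. A solution of \eqref{E:qkz} with components in $\cP$ is the same thing as an $\cH$-linear map $W_r^*\to\cP$, namely $\pi^*\mapsto\Psi_\pi$.

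We say that a nonzero vector in an $\cH$-module has \emph{type} $(d,\mu)$ if it is killed by the generators $e_i$ with $r-d<i<r$, and $b$ acts on it by $\mu$.

\begin{lemma}\label{lem:div}
Let $F\in\cP$ have type $(d,\mu)$, and let $J$ consist of the last $d$ indices. Then $F$ is divisible by
\[
D_J=\prod_{i<j\in J}[1+z_i-z_j][1+z_i+z_j].
\]
If $\mu=\lambda'$, it is also divisible by $k(z_r)$.
\end{lemma}

\begin{proof}
The function $F/\Delta_J$ is symmetric in the variables indexed by $J$. For $i<j$ it has no pole along $[1+z_j-z_i]=0$, so by symmetry it has no poles at all. If $\mu=\lambda$, then $F$ is even in $z_r$. If $\mu=\lambda'$, then $F/k(z_r)$ is an even Laurent polynomial. In either case divisibility by $[1+z_i-z_r]$ implies divisibility by $[1+z_i+z_r]$. The symmetry of $F/\Delta_J$ gives the remaining factors.
\end{proof}

\begin{proposition}\label{prop:exist}
The $\cH$-module $W_r^*$ is irreducible, and \eqref{E:qkz} has a unique solution with $\Psi_{\pi_0}=\Delta$. Its components lie in $\cP$.
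\end{proposition}

\begin{proof}
Let $I$ be the module induced from the character $e_i\mapsto0$ of the subalgebra of type $A_{r-1}$. Both $W_r^*=\cH\pi_0^*$ and $\cH\Delta$ are quotients of $I$.

By Tits' deformation theorem, $\cH$ is semisimple, and parabolic induction and restriction have the same multiplicities as for the group \cite[Chs.~7--9]{GP}. For the group, $I$ is the space of functions on $\{\pm1\}^r$. This is the sum of pairwise distinct irreducibles $V_0,\dots,V_r$, where $V_j$ is spanned by the squarefree monomials of degree $j$. If $j\le n$, a monomial avoiding the last $n+1$ variables shows that $V_j$ has a vector of type $(n+1,\lambda')$. If $j\ge n+2$, a monomial containing the last $n+2$ variables shows that $V_j$ has a vector of type $(n+2,\lambda)$.Neither type occurs in $\cP$: by Lemma~\ref{lem:div}, its width in $w_r$ would be at least $2n+2$.

Neither type occurs in $W_r^*$. To see this, let $\phi$ have type $(d,\mu)$ with $d\ge n+1$. Then $\phi$ vanishes on each pattern having $+-$ among its last $d$ letters, since such a pattern is in the image of the corresponding $e_i$. A word has at most $n$ minus signs, so $\phi$ vanishes on all patterns ending in $-$. As $\phi$ is an eigenvector of $b$, it also vanishes when $r$ lies on a marked arc. Hence $\phi(\pi)\ne0$ for some $\pi$ with the ray at $r$. This forces $\mu=\lambda$. It also forces the $d-1$ letters before the last to be minus signs, so $d\le n+1$.

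Both quotients are therefore $I/\bigoplus_{j\ne n+1}V_j$, and $\pi_0^*\mapsto\Delta$ extends to an isomorphism between them. Uniqueness was shown in \eqref{E:tri}.
\end{proof}

\begin{remark}
In type D one may instead impose the equation $E_{z_{r-1}+z_r}\Psi=be_{r-1}b\,\Psi$ of the last simple root. It follows from \eqref{E:qkz}. Since $r$ is odd, $V_{n+1}$ stays irreducible over the Hecke algebra of type $D_r$, so this equation defines the same $\Psi$.
\end{remark}

\subsection{The nested component}
Fix $K=\{1,\dots,n\}$ and $J=\{n+1,\dots,r\}$.

\begin{proposition}\label{prop:nested}
We have
\[
\Psi_\nu=\Delta_K\,D_J\prod_{i\in K}k(1+z_i)\prod_{i<j\in K}[2+z_i+z_j].
\]
\end{proposition}

\begin{proof}
The coordinate $\nu^*$ has type $(n+1,\lambda)$, so $D_J$ divides $\Psi_\nu$. For $j\in J$, the exponents of $w_j$ in $D_J$ already range from $-n$ to $n$. Thus $\Psi_\nu/D_J$ depends only on $z_1,\dots,z_n$. We will compute it on the locus
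\[
L=\{z_{n+i}=1+z_i\text{ for }i\in K\}.
\]

For $\varepsilon\in\{\pm\}^J$, put
\[
\ell(\varepsilon)=\sum_{\varepsilon_j=-}(r+1-j),\qquad
g^\varepsilon=\Delta_K\prod_{i\in K,\ j\in J}[1+z_i-\varepsilon_jz_j].
\]
Let $\pi$ be a pattern whose word begins with $n$ plus signs, and identify $\pi$ with the rest of its word. We claim that
\begin{equation}\label{E:lead}
\Psi_\pi=c_\pi g^\pi+\sum_{\ell(\varepsilon)<\ell(\pi)}c_{\pi,\varepsilon}\,g^\varepsilon,
\end{equation}
where the coefficients are rational functions of the $w_j^{1/2}$ with $j\in J$, and, with all indices in $J$,
\[
c_\varepsilon=\prod_{\varepsilon_i=-}\frac{k(z_i)}{[2z_i]}
\prod_{\substack{i<j\\ \varepsilon_i=+}}[1+z_i-\varepsilon_jz_j]
\prod_{\substack{i<j\\ \varepsilon_i=-}}\frac{[1+z_i-z_j][1+z_i+z_j]}{[z_i-\varepsilon_jz_j]}.
\]

For $\pi_0$ this says $\Psi_{\pi_0}=\Delta$. For other patterns use \eqref{E:tri} and induction on $\ell(\pi)$. The operator $G$ involves only variables indexed by $J$, and every $\sigma\ge\pi^+$ begins with $n$ plus signs. The reflection $s$ occurring in $G$ permutes the $g^\varepsilon$ and changes $\ell$ by at most one. So the only term of length $\ell(\pi)$ comes from applying $s$ to $c_{\pi^+}g^{\pi^+}$. The coefficient of $s$ in $G$ is $[1+z_i-z_{i+1}]/[z_i-z_{i+1}]$ or $k(z_r)/[2z_r]$, and its product with $s(c_{\pi^+})$ is $c_\pi$. This proves \eqref{E:lead}.

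On $L$ the variables indexed by $J$ are independent, so \eqref{E:lead} can be restricted to $L$. There $g^\varepsilon=0$ unless $\varepsilon_{n+1}=\dots=\varepsilon_{2n}=-$. The two remaining words are $\nu$ and a word of length $\ell(\nu)+1$. Hence, on $L$,
\[
\frac{\Psi_\nu}{D_J}=\frac{c_\nu g^\nu}{D_J}
=\Delta_K\prod_{i\in K}k(1+z_i)\cdot
\frac{\prod_{i,j\in K}[2+z_i+z_j]}{\prod_{i\le j\in K}[2+z_i+z_j]},
\]
after cancelling the factors $[1+z_i-z_r]$. This is the stated formula.
\end{proof}

\begin{corollary}\label{cor:even}
If the point $1$ is not open in $\pi$, then $k(1+z_1)$ divides $\Psi_\pi$. In type C, if the point $r$ is not open, then $[1+2z_r]$ divides $\Psi_\pi$.
\end{corollary}

\begin{proof}
Over the subalgebra generated by $e_2,\dots,e_{r-1},b$, the module $V_{n+1}$ is a sum of two irreducibles. The patterns with the ray at $1$ span a submodule of $W_r$. Its annihilator is a proper nonzero submodule of $W_r^*$, so it is irreducible and is generated by $\nu^*$. The first claim now follows from Proposition~\ref{prop:nested}. For the second, note that $B\Psi_\pi=0$.
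\end{proof}

\section{An integral formula for sums of components}\label{sec:integral}

We now construct covectors on $W_r$ and contour integrals which obey the same recursion, starting from $\nu^*$ and $\Psi_\nu$ respectively.

\subsection{A family of covectors}
Let $U_r$ have as basis the words $\eta\in\{0,1\}^r$ with $n$ ones. Let $\cup_i$ insert $(10)+v^{-1}(01)$ at positions $i,i+1$. Let $\cap_i$ delete these two letters, with a factor $v$ for $10$, a factor $1$ for $01$, and zero otherwise. The operators $e_i=\cup_i\cap_i$ give the usual spin representation of the Temperley--Lieb algebra.

The coordinate $\eta_0^*$ of $\eta_0=1^n0^{n+1}$ generates $U_r^*$ and is killed by every $e_i$ with $i\ne n$. By comparing dimensions, $U_r^*$ is the module induced from this character. Since $\nu^*$ is killed by the same generators, there is a unique map $\iota_r:W_r\to U_r$ which commutes with all $e_i$ and satisfies $\eta_0^*\iota_r=\nu^*$.

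\begin{lemma}\label{lem:iota}
We have $\iota_r\cup_i=\cup_i\iota_{r-2}$ for all $i$. Every word occurring in $\iota_r\pi_0$ begins with $0$.
\end{lemma}

\begin{proof}
Put $\iota'=\tau^{-1}\cap_1\iota_r\cup_1$. The operator $\cup_i\cap_1=e_i\cdots e_1$ commutes with $\iota_r$, so $\iota_r\cup_i=\cup_i\iota'$. Taking $i=r-1$ shows that $\iota'$ commutes with the generators. Taking $i=n$ gives $\eta_0^*\iota'=\nu^*$. Thus $\iota'=\iota_{r-2}$.

The coordinates of the words beginning with $1$ are generated from $\eta_0^*$ by $e_2,\dots,e_{r-1}$. These operators keep the ray of $\pi_0$ at the point $1$, and $\nu^*$ vanishes on all such patterns. This proves the second claim.
\end{proof}

For $a=(a_1\le\dots\le a_n)$ with entries in $\{0,\dots,r\}$, define $C_a\in U_r^*$ by
\[
C_a(\eta)=(-v)^{|\eta|-|a|}\prod_{l=1}^n\frac{v^{2h_l}-1}{v^2-1},
\qquad h_l=\eta_1+\dots+\eta_{a_l}-l+1,
\]
where $|\eta|=\sum_j j\eta_j$ and $|a|=\sum_l a_l$. Since $h_1\ge0$ and $h_{l+1}\ge h_l-1$, this vanishes unless every $h_l$ is positive. In particular
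\begin{equation}\label{E:init}
C_{(1,\dots,n)}=\eta_0^*,\qquad C_a=0\ \text{ if }a_l<l\text{ for some }l.
\end{equation}

\begin{lemma}\label{lem:C}
Let $a$ be strictly increasing and let $1\le i<r$. If $i$ is not an entry of $a$, then $C_a\cup_i=0$. If $i=a_l$, then
\[
C_a\cup_i=C_{a'},\qquad C_ae_i=\tau C_a+C_{a^-}+C_{a^+}.
\]
Here $a'=(a_1,\dots,a_{l-1},a_{l+1}-2,\dots,a_n-2)$, and $a^\pm$ is obtained from $a$ by replacing $a_l$ with $a_l\pm1$.
\end{lemma}

\begin{proof}
Changing $10$ to $01$ at positions $i,i+1$ increases $|\eta|$ by one. It decreases $h_l$ by one if $a_l=i$, and changes no other $h_m$. Since $1+v^{-1}(-v)=0$, the first claim follows.

Now let $i=a_l$. Let $\eta$ be obtained from a word $\eta'$ by inserting $10$, and put $N=\eta_1+\dots+\eta_{i-1}$ and $M=v^{2(N-l+1)}$. In $C_a(\cup_i\eta')$ the two versions of the $l$-th factor combine to give $M$. The other factors are those of $C_{a'}(\eta')$. Also $|\eta|-|a|=|\eta'|-|a'|-2(N-l+1)$. This proves $C_a\cup_i=C_{a'}$.

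For the last identity, evaluate on a word $\eta$ with $(\eta_i,\eta_{i+1})=(x,y)$, and omit the factors with index different from $l$. The right side becomes
\[
(-v)^{|\eta|-|a|}\,M\,\frac{\tau v^{2x}-v-v^{2x+2y-1}}{v^2-1}.
\]
The fraction equals $0,0,v,-v^{-1}$ for $xy=00,11,10,01$. By the previous paragraph, this agrees with $C_a(\cup_i\cap_i\eta)$.
\end{proof}

Let $\mathcal A_n$ be the set of sequences $a$ with $a_l\in\{2l-1,2l\}$, and let $\ev(a)$ be the number of even entries.

\begin{proposition}\label{prop:sum}
For every pattern $\pi$,
\[
\sum_{a\in\mathcal A_n}t^{\ev(a)}\,C_a(\iota_r\pi)=t^{\ev(\pi)}\lambda^{m(\pi)}.
\]
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. If $\pi\ne\pi_0$, then $\pi=\cup_i\pi'$ for some $i$. By Lemmas~\ref{lem:iota} and~\ref{lem:C}, only sequences containing $i$ contribute, and $a\mapsto a'$ maps them bijectively onto $\mathcal A_{n-1}$. In passing from $\pi'$ to $\pi$, both sides are multiplied by $t$ if $i$ is even and by $1$ if $i$ is odd.

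Let $\pi=\pi_0$. By Lemma~\ref{lem:iota}, the sequences with $a_1=1$ contribute zero. We have $e_1\pi_0=\lambda\cup_1\pi_0'$, where $\pi_0'$ is the open pattern on $r-2$ points. The last identity of Lemma~\ref{lem:C}, for $i=1$, then gives
\[
C_{(2,a_2,\dots,a_n)}(\iota_r\pi_0)
=C_{(1,a_2,\dots,a_n)}(\iota_re_1\pi_0)
=\lambda\,C_{(a_2-2,\dots,a_n-2)}(\iota_{r-2}\pi_0').
\]
So the sum is $(t\lambda)^n$, as required.
\end{proof}

\subsection{The integrals}
Put $d\mu(x)=-\dfrac{\gamma}{\sin\gamma}\,\dfrac{dx}{2\pi\sqrt{-1}}$, so that $\oint d\mu(x)/[z-x]=1$ around $x=z$. For $a_n\le2n$ define
\begin{multline}\label{E:I}
I_a=\Delta\prod_{i<j}[1+z_i+z_j]\oint\prod_{l<m}[x_l-x_m][1+x_l-x_m][1+x_l+x_m][2+x_l+x_m]\\
\times\prod_{l=1}^n\frac{k(1+x_l)\,[1+2x_l]\;d\mu(x_l)}
{\prod_{i=1}^r[1+x_l+z_i]\ \prod_{i\le a_l}[z_i-x_l]\ \prod_{i>a_l}[1+x_l-z_i]}.
\end{multline}
Each contour encloses $z_1,\dots,z_{2n}$ and no other pole. Such contours exist for generic $z$, and also near each of the points \eqref{E:points}.

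\begin{proposition}\label{prop:I}
If $1\le a_1<\dots<a_n\le2n$, then $I_a=C_a(\iota_r\Psi)$.
\end{proposition}

\begin{proof}
By continuity we may take $z$ generic. The factors $[x_l-x_m]$ force different variables to take their residues at different points $z_i$. Hence $I_a=0$ if $a_l<l$ for some $l$. For $a=(1,\dots,n)$ the only residue is at $x_l=z_l$, and it is the product in Proposition~\ref{prop:nested}. These values match \eqref{E:init}.

Suppose that $i=a_l<2n$. Put $y=z_i-x_l$, $y'=z_{i+1}-x_l$ and $\alpha=y-y'$. Apart from factors symmetric in $z_i$ and $z_{i+1}$, the expression \eqref{E:I} contains only $[1+\alpha]/([y][1-y'])$. The sine identities
\begin{align*}
[y][1-y']-[y'][1-y]&=[\alpha],\\
\tau[y'][1-y]+[y][y']+[1-y][1-y']&=[1-\alpha]
\end{align*}
give
\begin{align*}
E_i\frac{[1+\alpha]}{[y][1-y']}
&=\frac{[1+\alpha][1-\alpha]}{[y][y'][1-y][1-y']}\\
&=[1+\alpha]\Bigl(\frac{\tau}{[y][1-y']}+\frac1{[1-y][1-y']}+\frac1{[y][y']}\Bigr).
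\end{align*}
Thus $E_iI_a=\tau I_a+I_{a^-}+I_{a^+}$. The functions $C_a(\iota_r\Psi)$ satisfy the same relation, by \eqref{E:qkz} and Lemma~\ref{lem:C}.

Any strictly increasing sequence other than $(1,\dots,n)$ can be written as $a^+$, where $l$ is the first index whose entry exceeds $l$. Then $a$ is strictly increasing, and $a^-$ is either strictly increasing or has $l$-th entry $l-1$. The result follows by induction on $|a|$.
\end{proof}

\section{The linear sum rules}\label{sec:sum}

\subsection{The determinant formula}
The next lemma is a form of the constant term identity used in \cite{ZD,DZ07}. The antisymmetrization formula in its proof is due to Fischer; see \cite{AFKNT}.

\begin{lemma}\label{lem:CT}
Let $p_l=p(u_l)$ and $\bar p_l=\bar p(u_l)$. For any power series $g$,
\[
\CT\ \prod_{l=1}^n g(u_l)(u_l^{-1}-u_l)\prod_{l<m}(p_m-p_l)(\bar p_m-p_l)=\cD_n[g].
\]
\end{lemma}

\begin{proof}
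The antisymmetrization of $\prod_{l\le m}(\bar p_m-p_l)$ is $\det(\bar p_l^{\,j}-p_l^j)_{1\le l,j\le n}$. Indeed, let $Q(X)=\prod_m(X-p_m)$. Column operations replace the last column by $Q(\bar p_l)-Q(p_l)=Q(\bar p_l)$, and expansion along that column gives the claim by induction.

Put $S=\tau+u+u^{-1}$, so that
\[
\bar p-p=(u^{-1}-u)S,\qquad p+1=uS,\qquad \bar p+1=u^{-1}S.
\]
The antisymmetrization of $\prod_l(u_l^{-1}-u_l)\prod_{l<m}(\bar p_m-p_l)$ is therefore
\[
\det\Bigl(\frac{\bar p_l^{\,j}-p_l^j}{S(u_l)}\Bigr)
=\det\bigl(u_l^{-1}\bar p_l^{\,j-1}-u_lp_l^{j-1}\bigr),
\]
where we added to each column the preceding one.

The remaining factor in the statement is $\det(g(u_l)p_l^{i-1})$, which is antisymmetric. So the constant term is $1/n!$ times that of the product of these two determinants. By Cauchy--Binet it is the determinant of the constant terms of $g\,p^{i-1}(u^{-1}\bar p^{\,j-1}-up^{j-1})$. The second summand is divisible by $u$ and contributes nothing.
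\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Propositions~\ref{prop:sum} and~\ref{prop:I}, the required sum is $\sum_{a\in\mathcal A_n}t^{\ev(a)}I_a/\Delta$, evaluated at \eqref{E:points}. Set $\rho=[1+x]$ and $u=[-x]/[1+x]$. Then $d\mu=\rho^2\,du/(2\pi\sqrt{-1})$ and $[2+x]=\rho(\tau+u)$. For two variables we have
\begin{align*}
[x-x']&=\rho\rho'(u'-u),&[1+x-x']&=\rho\rho'(1+\tau u'+uu'),\\
[1+x+x']&=\rho\rho'(1-uu'),&[2+x+x']&=\rho\rho'(\tau+u+u'),
\end{align*}
and $[3+x+x']=\rho\rho'((\tau+u)(\tau+u')-1)$. In particular $k(1+x)=\rho^2f(u)$, with $f$ as listed for odd rank.

At $z=0$ the powers of each $\rho_l$ cancel, and we obtain
\[
\frac{I_a}{\Delta}=\CT\prod_l\frac{f(u_l)(1-u_l^2)}{u_l^{a_l-1}}
\prod_{l<m}(u_m-u_l)(\tau+u_l+u_m)(1-u_lu_m)(1+\tau u_m+u_lu_m).
\]
Summation over $\mathcal A_n$ replaces $u_l^{1-a_l}$ by $(t+u_l)u_l^{1-2l}$. The first two factors in the last product give $p_m-p_l$, and the other two give $u_m^2(\bar p_m-p_l)$. Lemma~\ref{lem:CT} now proves the formula in odd rank.

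In type $C_{2n}$ we have $z_r=-\frac12$. The prefactor $\prod_{i<j}[1+z_i+z_j]$ becomes $[\frac12]^{2n}$, which we distribute among the $n$ variables. Compared with $z=0$, the integrand acquires for each variable the factor
\[
\frac{[\frac12]^2[1+x]^2}{[\frac12+x][\frac32+x]}=\frac1{(1-u)(1+\tau+u)}.
\]
Here we used $[y+\frac12]=[\frac12]([y]+[y+1])$.

In type $D_{2n}$ we have $z_1=\zeta=\frac\pi{2\gamma}-1$. The pole at $x=\zeta$ is cancelled by the zero of $k(1+x)$, so only the contour around $0$ remains. The extra factor is now
\[
\frac{[1+\zeta]^2[-x][1+x]}{[\zeta-x][1+x+\zeta]}
=\frac{u\rho^2}{\cos(\gamma+\gamma x)\cos(\gamma x)}
=\frac{4u}{(\tau+2u)(2+\tau u)}.
\]
Multiplying the odd rank functions $f$ by these factors gives the even rank functions, and Lemma~\ref{lem:CT} applies again.
\end{proof}

\subsection{Evaluation at $\tau=1$}
Let $x\ge0$ and $y\ge1$ be integers, and interpret $1/j!$ as zero for $j<0$. After multiplying column $j$ by $x+2y+3j$, Krattenthaler's evaluation \cite[Thm.~40]{Kr} reads
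\begin{multline}\label{E:K}
K_n(x,y):=\det\Bigl(\frac{(x+y+i+j-1)!\,(x+2y+3j)}{(x+2i-j)!\,(y+2j-i)!}\Bigr)_{0\le i,j<n}\\
=\prod_{i=0}^{n-1}\frac{i!\,(x+y+i-1)!\,(2x+y+3i-1)!\,(x+2y+3i)!}
{(x+2i)!\,(y+2i)!\,(2x+y+2i-1)!\,(x+2y+2i-1)!}.
\end{multline}
Comparing ratios of consecutive terms with \eqref{E:asm} gives
\begin{equation}\label{E:values}
\begin{aligned}
K_n(1,1)&=A_{HT}(2n+1),&K_n(2,1)&=A(n+1)^2,\\
K_n(0,1)&=A_{HT}(2n),&K_n(0,2)&=A(n)A(n+1).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Rank one is trivial. Put $\tau=t=1$ in part (a). Then $\lambda=1$ in both types, so the left side is $\sum_\pi\psi_\pi$. The $(i,j)$ entry of \eqref{E:det} is the coefficient of $u^{2j-i+1}$ in $g(u)(1+u)^{i+j}$. Expanding, and transposing the matrix in the second case, we find
\[
\cD_n[(1+u)^x(1+2u)]=K_n(x,1),\qquad
\cD_n[u(1+u)^{y-1}(2+u)]=K_n(0,y).
\]
The sums in types $D_{2n+1}$ and $C_{2n+1}$ are therefore $K_n(1,1)$ and $K_n(0,2)$.

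If $g(0)=0$, the first column of \eqref{E:det} is $(g'(0),0,\dots,0)^T$. Adding to each later column $c$ times the preceding one shows that, for any constant $c$,
\begin{equation}\label{E:reduce}
\cD_n[g]=g'(0)\,\cD_{n-1}[g\,p\,(\bar p+c)].
\end{equation}
In type $C_{2n}$ take $c=-2$, so that $\bar p+c=(1-u)(1+2u)/u^2$. Then
\[
\cD_n\Bigl[\frac{u(1+u)}{1-u}\Bigr]=\cD_{n-1}[(1+u)^2(1+2u)]=K_{n-1}(2,1).
\]
In type $D_{2n}$ take $c=\frac14$, so that $\bar p+c=(2+u)^2/(4u^2)$. Using \eqref{E:reduce} a second time with $c=0$, we get
\[
\cD_n\Bigl[\frac{4u(1+u)}{2+u}\Bigr]=2\,\cD_{n-1}[(1+u)^2(2+u)]=\cD_n[u(2+u)]=K_n(0,1).
\]
By \eqref{E:values}, these are the four conjectured values.
\end{proof}

\subsection{Examples}\label{ss:examples}

\begin{example}
For $r=3$ the patterns are $\pi_0$, $\nu$, and the pattern $\sigma$ with an unmarked arc $(2,3)$. In type C,
\begin{align*}
\Psi_\sigma&=[1+z_1-z_2][2+z_1+z_2][1+2z_3],\\
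\Psi_\nu&=[3+2z_1][1+z_2-z_3][1+z_2+z_3].
\end{align*}
Thus $(\psi_{\pi_0},\psi_\sigma,\psi_\nu)=(1,\tau,\tau^2-1)$. The weighted sum $2t\tau+\tau^2-1$ is the coefficient of $u$ in $(t+u)((\tau+u)^2-1)$. In type D we have $\Psi_\sigma=s_3\Delta$ and $\psi=(1,1,\tau)$, with weighted sum $2t+\tau$.
\end{example}

\begin{example}
In type $D_5$ at $\tau=1$ the formula gives
\[
\det\begin{pmatrix}2t+1&2\\ t&5t+4\end{pmatrix}=10t^2+11t+4,
\]
whose value at $t=1$ is $25=A_{HT}(5)$. Setting $t=0$ isolates the pattern with arcs $(1,2),(3,4),\dots$. By \eqref{E:reduce}, its component in type $D_{2n+1}$ is $\cD_n[u(1+2u)]=A(n)^2$, the sum of all components in type $C_{2n}$.
\end{example}

\section{The quadratic sum rule}\label{sec:quadratic}

For patterns $\pi$ and $\sigma$, reflect $\pi$ into the lower half plane and glue it to $\sigma$. Let $\langle\pi,\sigma\rangle$ be the scalar obtained from the rules of \S\ref{sec:prelim}. The $e_i$ and $b$ are self-adjoint for this form, and $\langle\cup_1x,\cup_1y\rangle=\tau\langle x,y\rangle$.

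Write $z'=(z_3,\dots,z_r)$, and let $\Psi'$ be the solution in rank $r-2$.

\begin{lemma}\label{lem:rec}
If $z_2=z_1+1$, then $\Psi(z)=\kappa(z_1;z')\cup_1\Psi'(z')$, where
\[
\kappa(z_1;z')=k(1+z_1)\prod_{j\ge3}[2+z_1-z_j][2+z_1+z_j].
\]
\end{lemma}

\begin{proof}
On this locus \eqref{E:qkz} gives $e_1\Psi=\tau\Psi$, so $\Psi=\cup_1\Phi$. Both $\Phi$ and $\kappa\Psi'$ satisfy \eqref{E:qkz} in the variables $z'$. Since $W_{r-2}^*$ is irreducible, it suffices to compare their nested components.

By Lemmas~\ref{lem:iota} and~\ref{lem:C}, the nested component of $\Phi$ is the restriction of $I_{(1,3,4,\dots,n+1)}$. In \eqref{E:I}, first take the residue at $x_1=z_1$ and then set $z_2=z_1+1$. All factors coupling $z_1$ or $z_2$ to $x_2,\dots,x_n$ cancel. What remains is $\kappa(z_1;z')\,I_{(1,\dots,n-1)}(z')$, as required.
\end{proof}

Now let $\gamma=\pi/3$. Using the Schur polynomial, define for every $d\ge1$
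\[
Z_d(y_1,\dots,y_{2d})=3^{-d(d-1)/2}\,v^{-(d-1)\sum y_i}\,
s_{(d-1,d-1,\dots,1,1,0,0)}(v^{2y_1},\dots,v^{2y_{2d}}).
\]
This is the partition function of the six-vertex model with domain wall boundary conditions. By \cite{Ok,DZ05} it satisfies $Z_d(0)=A(d)$ and
\begin{equation}\label{E:Z}
Z_d(y)\big|_{y_2=y_1+1}=Z_{d-1}(y_3,\dots,y_{2d})\prod_{j\ge3}[2+y_1-y_j].
\end{equation}
Theorem~\ref{thm:main}(c) is the case $z=0$ of the following identity.

\begin{theorem}
If $\tau=1$, then $\langle\Psi(-z),\Psi(z)\rangle=Z_r(z,-z)$ in both types.
\end{theorem}

\begin{proof}
Call the left side $N_r(z)$. An equation $E_\alpha\Psi=e\Psi$ can be rewritten as $s_\alpha\Psi=R(\alpha)\Psi$, with
\[
R(\alpha)=\frac{[1-\alpha]+[\alpha]e}{[1+\alpha]}.
\]
This operator is self-adjoint and $R(\alpha)R(-\alpha)=1$. In type D we also have $b^2=1$. Hence $N_r$ is invariant under signed permutations. So is the right side, and both are polynomials of degree at most $r-1$ in $w_1+w_1^{-1}$.

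Set $z_2=z_1+1$. Then \eqref{E:qkz} gives $e_1\Psi(-z)=\Psi(-z_2,-z_1,-z')$. Applying Lemma~\ref{lem:rec} twice, we get
\begin{align*}
N_r(z)&=\kappa(z_1;z')\,\kappa(-z_2;-z')\,N_{r-2}(z')\\
&=k(1+z_1)k(-z_1)\prod_{j\ge3}\prod_\pm[2+z_1\pm z_j][1-z_1\pm z_j]\cdot N_{r-2}(z').
\end{align*}
Since $[3-x]=[x]$, in both types $k(1+z_1)k(-z_1)=[2+2z_1][3+2z_1]$. Applying \eqref{E:Z} to the pairs $(z_1,z_2)$ and $(-z_2,-z_1)$ shows that $Z_r(z,-z)$ satisfies the same recursion.

Both sides equal $1$ for $r=1$. By induction and symmetry they agree whenever $z_1=z_j\pm1$ with $j\ge2$. For generic $z_2,\dots,z_r$ these are $2(r-1)\ge r$ distinct values of $w_1+w_1^{-1}$, so the two sides coincide.
\end{proof}

\section{A table}\label{sec:table}

We list $\sum_\pi t^{\ev(\pi)}\psi_\pi$ at $\tau=1$, as given by Theorem~\ref{thm:main}(a), together with its value at $t=1$.
\[
\begin{array}{c|l|r|l|r}
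\text{rank}&\text{type C}&\text{sum}&\text{type D}&\text{sum}\\ \hline
2&t&1&2t&2\\
3&2t&2&2t+1&3\\
4&3t^2+t&4&6t^2+4t&10\\
5&10t^2+4t&14&10t^2+11t+4&25\\
6&25t^3+19t^2+5t&49&50t^3+62t^2+28t&140\\
7&140t^3+118t^2+36t&294&140t^3+232t^2+167t+49&588
\end{array}
\]

\begin{thebibliography}{AFKNT}

\bibitem[AFKNT]{AFKNT} F. Aigner, I. Fischer, M. Konvalinka, P. Nadeau and V. Tewari, \emph{Alternating sign matrices and totally symmetric plane partitions}, S\'em. Lothar. Combin. 84B (2020).

\bibitem[dGP]{dGP} J. de Gier and P. Pyatov, \emph{Factorised solutions of Temperley--Lieb $q$KZ equations on a segment}, arXiv:0710.5362.

\bibitem[DF]{DF} P. Di Francesco, \emph{Inhomogeneous loop models with open boundaries}, J. Phys. A 38 (2005), 6091--6120.

\bibitem[DZ05]{DZ05} P. Di Francesco and P. Zinn-Justin, \emph{Around the Razumov--Stroganov conjecture: proof of a multi-parameter sum rule}, Electron. J. Combin. 12 (2005), R6.

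\bibitem[DZ06]{DZ06} P. Di Francesco and P. Zinn-Justin, \emph{From orbital varieties to alternating sign matrices}, FPSAC 2006, arXiv:math-ph/0512047.

\bibitem[DZ07]{DZ07} P. Di Francesco and P. Zinn-Justin, \emph{Quantum Knizhnik--Zamolodchikov equation: reflecting boundary conditions and combinatorics}, J. Stat. Mech. (2007), arXiv:0709.3410.

\bibitem[GP]{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[Gr]{Gr} R. M. Green, \emph{Generalized Temperley--Lieb algebras and decorated tangles}, J. Knot Theory Ramifications 7 (1998), 155--171.

\bibitem[HL]{HL} C. Hagendorf and J. Li\'enardy, \emph{The open XXZ chain at $\Delta=-1/2$ and the boundary quantum Knizhnik--Zamolodchikov equations}, arXiv:2008.03220.

\bibitem[Kr]{Kr} C. Krattenthaler, \emph{Advanced determinant calculus}, S\'em. Lothar. Combin. 42 (1999), B42q.

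\bibitem[Ku94]{Ku94} G. Kuperberg, \emph{Symmetries of plane partitions and the permanent-determinant method}, J. Combin. Theory Ser. A 68 (1994), 115--151.

\bibitem[Ku02]{Ku02} G. Kuperberg, \emph{Symmetry classes of alternating-sign matrices under one roof}, Ann. of Math. 156 (2002), 835--866.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989), 599--635.

\bibitem[MS]{MS} P. Martin and H. Saleur, \emph{The blob algebra and the periodic Temperley--Lieb algebra}, Lett. Math. Phys. 30 (1994), 189--206.

\bibitem[Ok]{Ok} S. Okada, \emph{Enumeration of symmetry classes of alternating sign matrices and characters of classical groups}, J. Algebraic Combin. 23 (2006), 43--69.

\bibitem[RS]{RS} A. V. Razumov and Yu. G. Stroganov, \emph{Enumerations of half-turn-symmetric alternating-sign matrices of odd order}, Theoret. Math. Phys. 148 (2006), 1174--1198.

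\bibitem[Ze]{Ze} D. Zeilberger, \emph{Proof of the alternating sign matrix conjecture}, Electron. J. Combin. 3 (1996), R13.

\bibitem[ZJ]{ZJ} P. Zinn-Justin, \emph{Loop model with mixed boundary conditions, qKZ equation and alternating sign matrices}, arXiv:math-ph/0610067.

\bibitem[ZD]{ZD} P. Zinn-Justin and P. Di Francesco, \emph{Quantum Knizhnik--Zamolodchikov equation, totally symmetric self-complementary plane partitions, and alternating sign matrices}, Theoret. Math. Phys. 154 (2008), arXiv:math-ph/0703015.

\end{thebibliography}

\end{document}
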